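\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,url}

\newtheorem*{thmA}{Theorem \ref{thm:coupling}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Gr}{\mathcal G}
\newcommand{\Ex}{\mathbb E}
\newcommand{\KL}[2]{\mathrm D(#1\,\|\,#2)}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Lip}{Lip}

\title{Couplings from polytope projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that uniformly random integer points in any two nonempty fibers of a polytope projection can be coupled so that no nonzero kernel vector can be cancelled from their difference. No unimodularity is needed, and the points may carry log-concave weights. For flow polytopes this says that moving one unit of netflow changes a random flow along a single path. We deduce that heat-bath dynamics mixes rapidly on the integer points of every polytope whose constraint matrix has a Graver basis of bounded norm. These points can therefore be sampled and approximately counted in polynomial time. We also show that polytope/projection pairs which are Lorentzian for all right-hand sides and bounds are negatively associated, and we characterize these pairs in three variables.
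\end{abstract}

\maketitle

\section{Introduction}

A linear projection cuts the integer points of a polytope into fibers. M\'esz\'aros and Setiabrata \cite{MS} counted the points in the fibers of two projections of a flow polytope. They proved that the counts are the coefficients of a polynomial whose normalization is Lorentzian in the sense of Br\"and\'en and Huh \cite{BH}, and they asked which polytope/projection pairs share this property. Leake and Mohammadi Yekta \cite{LM} have since shown that the fiber sizes of a unimodular system are log-concave along every line. Such results need strong hypotheses: the numbers of nonnegative integer solutions of $x_1+2x_2=b$ are $1,1,2,2,3,\dots$, and this sequence is not log-concave.

\medskip

In this paper we compare the fibers themselves, and not only their sizes.

\begin{question}\label{q:main}
\textit{How much must a random integer point of one fiber be changed to make it a random integer point of another fiber?}
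\end{question}

We answer Question \ref{q:main} for all polytopes and projections at once. Let $A$ be an integer matrix with columns indexed by a finite set $E$. A \textbf{log-concave weight} is a function $w(x)=\prod_{e\in E}w_e(x_e)$ on $\Z^E$, where each $w_e\colon\Z\to\R_{\ge0}$ is supported on a nonempty finite interval and satisfies $w_e(k)^2\ge w_e(k-1)w_e(k+1)$. The support of $w$ is a \textbf{box}, that is, a product of integer intervals. Put
\begin{equation}\label{eq:mu}
Z_b^w=\sum_{Ax=b}w(x),\qquad \mu_b^w(x)=\frac{w(x)}{Z_b^w}\quad\text{for $x\in\Z^E$ with } Ax=b,
\end{equation}
the second definition being made when $Z_b^w>0$. If $w$ is the indicator function of a box, then $\mu_b^w$ is the uniform measure on the integer points of a polytope. The fibers of any integral projection of any rational polytope arise in this way: add slack variables, and append the rows of the projection to $A$.

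Write $g\sqsubseteq d$ if $g_e$ lies weakly between $0$ and $d_e$ for every $e\in E$. We call $d\in\Z^E$ \textbf{reduced} (for $A$) if there is no nonzero $g\in\Z^E$ with $Ag=0$ and $g\sqsubseteq d$.

\begin{thmA}
Let $A$ be any integer matrix, let $w$ be a log-concave weight, and suppose that $Z_b^w,Z_{b'}^w>0$. There is a coupling of $X\sim\mu_b^w$ and $Y\sim\mu_{b'}^w$ such that $Y-X$ is always reduced.
\end{thmA}

The reduced solutions of $Ad=b'-b$ form a finite set which does not depend on $w$, and none of them can be dispensed with (Example \ref{ex:sharp}). For \emph{optimal} points of integer programs, statements of this kind are the classical sensitivity theorems of Cook, Gerards, Schrijver and Tardos \cite{CGST}. Theorem \ref{thm:coupling} is their counterpart for \emph{random} points. For example, uniformly random contingency tables whose margins differ by moving one unit can be coupled to differ along one alternating path.

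\medskip

Our first application is to sampling. The $\sqsubseteq$-minimal nonzero integer vectors in the kernel of $A$ form its \textbf{Graver basis} $\Gr(A)$. Diaconis and Sturmfels \cite{DS} introduced Markov chains on fibers which move by such vectors. The connectivity of these chains is well understood, but their mixing much less so. Suppose that $\|g\|_1\le\gamma$ for all $g\in\Gr(A)$, where $\gamma\le|E|$ is a positive integer. We prove that the chain which repeatedly resamples $\gamma$ random coordinates is within total variation distance $\varepsilon$ of $\mu=\mu_b^w$ after
\[
\binom{|E|}{\gamma}\,\log\frac{\log(1/\mu_{\min})}{2\varepsilon^2}
\]
steps, where $\mu_{\min}$ is the least positive value of $\mu$ (Theorem \ref{thm:mixing}). The binomial coefficient is best possible. It follows that for fixed $\gamma$ the integer points can be sampled and approximately counted in polynomial time, with all data in binary (Corollary \ref{cor:algorithm}). This covers all $n$-fold integer programs with fixed blocks, and in particular $r\times s\times q$ tables with prescribed line sums for fixed $r$ and $s$.

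Our second application is to the question of \cite{MS}. We identify a condition on $\Gr(A)$ which is necessary for a projection to be Lorentzian for all right-hand sides and boxes. We show that it implies negative association, a property which Lorentzian polynomials do not have in general (Theorem \ref{thm:root}). In at most three variables the condition is also sufficient for being Lorentzian (Corollary \ref{cor:three}). We do not prove sufficiency in four or more variables.

\medskip

\noindent{\bf Earlier work.} Couplings along paths or clusters are known in particular models, such as matchings \cite{vdBB}, $b$-matchings \cite{CG} and height functions \cite{She}. Our proof fixes the sum of two points and passes to a smaller box. This device was used by Csikv\'ari and Imolay \cite{CI} for orientations and, for unimodular matrices, in \cite{LM}, in both cases to compare cardinalities. We observe that it decomposes the two measures simultaneously, and that for this purpose unimodularity plays no role. The passage from couplings to entropy follows Caputo, M\"unch and Salez \cite{CMS,CS}. The passage from entropy to mixing is the local-to-global argument of \cite{CLV,AJKPV}, and the passage to negative association is that of Feder and Mihail \cite{FM}.

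Rapid mixing of heat-bath chains was known for two-way tables with a fixed number of rows \cite{CDGJM}, and was studied in fixed dimension in \cite{SW}. Arbitrary two-way tables and flows can now be approximately counted by other methods \cite{OAI,CL}. To our knowledge, no fully polynomial approximation scheme was known for general matrices of bounded Graver norm.

\bigskip

\noindent{\bf Roadmap of the paper.} Section \ref{sec:back} collects facts on Lorentzian polynomials and Graver bases. Section \ref{sec:coupling} proves Theorem \ref{thm:coupling}. Section \ref{sec:mixing} applies it to sampling and counting, and Section \ref{sec:neg} to projections of integer point transforms. Section \ref{sec:general} records what remains open.

\section{Background}\label{sec:back}

\subsection{Lorentzian polynomials}
A set $J\subseteq\Z^n$ is \textbf{M-convex} if, whenever $\alpha,\beta\in J$ and $\alpha_i>\beta_i$, there is a $j$ with $\alpha_j<\beta_j$ such that $\alpha-e_i+e_j$ and $\beta+e_i-e_j$ lie in $J$. The vectors $e_i-e_j$ with $i\neq j$ are called \textbf{roots}. The \textbf{normalization} of $\sigma=\sum_\alpha c_\alpha z^\alpha$ is $N(\sigma)=\sum_\alpha c_\alpha z^\alpha/\alpha!$. We need only the following criterion.

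\begin{lemma}[{\cite{BH}; see \cite[Section 2.1]{MS}}]\label{lem:criterion}
Let $\sigma=\sum_\alpha c_\alpha z^\alpha$ be a homogeneous polynomial with nonnegative coefficients. Then $N(\sigma)$ is Lorentzian if and only if the support of $\sigma$ is M-convex and, for each $\alpha\in\Z_{\ge0}^n$, the matrix $(c_{\alpha+e_i+e_j})_{i,j\in[n]}$ has at most one positive eigenvalue.
\end{lemma}

\subsection{Graver bases}
Our reference is \cite[Chapter 3]{Onn}. The set $\Gr(A)$ is finite. A sum of vectors is \textbf{conformal} if no two summands have opposite signs in any coordinate. By induction on $\|d\|_1$, every $d\in\Z^E$ with $Ad=0$ is a conformal sum
\begin{equation}\label{eq:conformal}
d=g^1+\dots+g^t,\qquad g^l\in\Gr(A).
\end{equation}
Every partial sum $g$ of \eqref{eq:conformal} satisfies $g\sqsubseteq d$, and $\|d|_S\|_1=\sum_l\|g^l|_S\|_1$ for all $S\subseteq E$. We will also use the following observation:
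\begin{equation}\label{eq:between}
\text{if a box contains $x$ and $y$, and $g\sqsubseteq y-x$, then it contains $x+g$ and $y-g$.}
\end{equation}

\begin{example}\label{ex:graver}
\begin{enumerate}
\item If $A$ is totally unimodular, then $\Gr(A)\subseteq\{0,\pm1\}^E$. If $A$ is the incidence matrix $M_G$ of a directed graph $G$, then $\Gr(A)$ consists of the signed indicator vectors of the cycles of the underlying undirected graph.
\item If $A$ has $m$ rows and its entries have absolute value at most $\Delta$, then $\|g\|_1\le(2m\Delta+1)^m$ for all $g\in\Gr(A)$ \cite{EHK}.
\item Fix integer matrices $A_1,A_2$ with the same number of columns. Let $A$ be the matrix of the \textbf{$q$-fold system}
\[
A_1(x^1+\dots+x^q)=b^0,\qquad A_2x^i=b^i\quad(i\in[q]).
\]
Then $\|g\|_1$ is bounded on $\Gr(A)$ by a constant independent of $q$ \cite{SS,EHK}. The $r\times s\times q$ tables with all line sums prescribed form such a system, with $A_1$ and $A_2$ depending only on $r$ and $s$.
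\end{enumerate}
\end{example}

\section{Coupling the fibers of a projection}\label{sec:coupling}

Fix $A$, $b$ and $b'$. For a box $B$, let $B_b=\{x\in B\colon Ax=b\}$, and let $\mu_b^B$ be the uniform measure on $B_b$.

\begin{definition}
A box $B$ is \textbf{balanced} if $B_b\ne\emptyset$ and $B=u-B$ for some $u\in\Z^E$ with $Au=b+b'$.
\end{definition}

In a balanced box the reflection $x\mapsto u-x$ is a bijection from $B_b$ to $B_{b'}$. Our first step writes both measures as mixtures over balanced boxes, with the same coefficients.

\begin{lemma}\label{lem:mixture}
Let $w$ be a log-concave weight with $Z_b^w,Z_{b'}^w>0$. There is a probability distribution $p$ on the balanced boxes contained in the support of $w$ such that
\begin{equation}\label{eq:mixture}
\mu_b^w=\sum_Bp(B)\,\mu_b^B\qquad\text{and}\qquad\mu_{b'}^w=\sum_Bp(B)\,\mu_{b'}^B.
\end{equation}
If $w$ is the indicator function of a box $C$, then $p$ may be taken to be the law of $C\cap(X+Y-C)$, where $X\sim\mu_b^C$ and $Y\sim\mu_{b'}^C$ are independent.
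\end{lemma}

\begin{proof}
Let $u\in\Z^E$ satisfy $Au=b+b'$. For each $e$, the function $k\mapsto w_e(k)w_e(u_e-k)$ is log-concave with interval support, and it is invariant under $k\mapsto u_e-k$. Its superlevel sets are therefore intervals symmetric about $u_e/2$, and it is a nonnegative combination of their indicator functions. Multiplying over $e$ gives
\[
w(x)\,w(u-x)=\sum_B c(B)\,\mathbf 1_B(x),\qquad c(B)\ge0,
\]
where $B$ runs over the nonempty boxes in the support of $w$ with $B=u-B$. A nonempty box determines its center $u/2$, so the notation $c(B)$ is unambiguous as $u$ varies. For balanced $B$ put
\[
p(B)=\frac{c(B)\,|B_b|}{Z_b^wZ_{b'}^w}=\frac{c(B)\,|B_{b'}|}{Z_b^wZ_{b'}^w}.
\]
If $Ax=b$, then $u-x$ runs over all integer solutions of $Ay=b'$ as $u$ varies. Hence
\[
\sum_Bp(B)\,\mu_b^B(x)=\frac1{Z_b^wZ_{b'}^w}\sum_u w(x)\,w(u-x)=\frac{w(x)}{Z_b^w}.
\]
This is the first identity in \eqref{eq:mixture}, and summing it over $x$ shows that $p$ has total mass one. The second identity follows in the same way from the second expression for $p(B)$.

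If $w=\mathbf 1_C$, then $w(x)w(u-x)$ is the indicator function of $B=C\cap(u-C)$. In this case $|B_b|$ is the number of pairs $(x,y)\in C_b\times C_{b'}$ with $x+y=u$, which gives the last claim.
\end{proof}

We now iterate Lemma \ref{lem:mixture} until both fibers are single points.

\begin{theorem}\label{thm:coupling}
Let $A$ be any integer matrix, let $w$ be a log-concave weight, and suppose that $Z_b^w,Z_{b'}^w>0$. There is a coupling of $X\sim\mu_b^w$ and $Y\sim\mu_{b'}^w$ such that $Y-X$ is always reduced.
\end{theorem}

\begin{proof}
Call a coupling \emph{good} if $Y-X$ is always reduced. A mixture of good couplings is good. By Lemma \ref{lem:mixture}, it suffices to find a good coupling of $\mu_b^C$ and $\mu_{b'}^C$ for each balanced box $C$. We use induction on $|C|$.

Suppose first that $C_b=\{x\}$. Since $C$ is balanced, $C_{b'}=\{y\}$ for some $y$. If $Ag=0$ and $g\sqsubseteq y-x$, then $x+g\in C_b$ by \eqref{eq:between}, so $g=0$. Thus $y-x$ is reduced, and the unique coupling is good.

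Suppose now that $|C_b|\ge2$, and let $p$ be the distribution in the last sentence of Lemma \ref{lem:mixture}. We have $C\cap(u-C)=C$ for only one vector $u$. For independent $X$ and $Y$, the sum $X+Y$ equals this vector with probability at most $1/|C_b|$, so $p(C)<1$. Moving the term $B=C$ of \eqref{eq:mixture} to the left side, we obtain
\[
\mu_b^C=\sum_{B\subsetneq C}\frac{p(B)}{1-p(C)}\,\mu_b^B,\qquad
\mu_{b'}^C=\sum_{B\subsetneq C}\frac{p(B)}{1-p(C)}\,\mu_{b'}^B.
\]
Each pair $(\mu_b^B,\mu_{b'}^B)$ on the right has a good coupling by induction. Their mixture is a good coupling of $\mu_b^C$ and $\mu_{b'}^C$.
\end{proof}

\begin{example}\label{ex:sharp}
Let $A=(1\ \ 2)$, $b=3$ and $b'=4$. The nonnegative points of the two fibers are $(3,0),(1,1)$ and $(4,0),(2,1),(0,2)$. The reduced solutions of $Ad=1$ are $(1,0)$ and $(-1,1)$. A good coupling of the uniform measures gives mass $\frac13,\frac16,\frac16,\frac13$ to the pairs
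\[
(3,0)\to(4,0),\qquad(3,0)\to(2,1),\qquad(1,1)\to(2,1),\qquad(1,1)\to(0,2).
\]

For any $A$, every reduced vector is needed. If $d$ is reduced and $B=\{x\colon x\sqsubseteq d\}$, then $B_0=\{0\}$ and $B_{Ad}=\{d\}$, so $Y-X=d$ in the only coupling of these fibers.
\end{example}

The first consequence is a sensitivity theorem for random points.

\begin{corollary}\label{cor:sensitivity}
Let $(X,Y)$ be a coupling as in Theorem \ref{thm:coupling}, let $1\le r\le\infty$, and let $I$ be the identity matrix. Then
\[
\|Y-X\|_r\le\|b'-b\|_1\cdot\max\{\|g\|_r\colon g\in\Gr(A\ \ I)\}.
\]
In particular, $\|Y-X\|_\infty\le\|b'-b\|_1$ if $A$ is totally unimodular. If $A=M_G$ and $b'-b=e_i-e_j$ is a root, then $Y-X$ is the signed indicator vector of a path between the vertices $i$ and $j$.
\end{corollary}

\begin{proof}
Write the kernel vector $(Y-X,\,b-b')$ of $(A\ \ I)$ as in \eqref{eq:conformal}. Since $Y-X$ is reduced, no summand has zero second component. So there are at most $\|b'-b\|_1$ summands, and the inequality follows. If $A$ is totally unimodular, then so is $(A\ \ I)$. For the last claim, the flow $Y-X$ is a conformal sum of one path between $i$ and $j$ and some cycles. There are no cycles, because $Y-X$ is reduced.
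\end{proof}

The second consequence concerns coordinate projections. It is the form in which we use Theorem \ref{thm:coupling} from now on.

\begin{corollary}\label{cor:pin}
Let $\mu=\mu_b^w$ and $S\subseteq E$. Let $s$ and $s'$ be values which $x|_S$ takes with positive probability under $\mu$. There is a coupling of $X\sim\mu(\,\cdot\mid x|_S=s)$ and $Y\sim\mu(\,\cdot\mid x|_S=s')$ such that $Y-X$ is always a conformal sum of vectors $g\in\Gr(A)$ with $g|_S\ne0$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:coupling} to the matrix of the map $x\mapsto(Ax,x|_S)$ and the right-hand sides $(b,s)$ and $(b,s')$. Then $A(Y-X)=0$, so $Y-X$ is a conformal sum of elements of $\Gr(A)$. A summand vanishing on $S$ would lie in the kernel of the larger matrix, for which $Y-X$ is reduced.
\end{proof}

\section{Heat-bath dynamics on a fiber mixes rapidly}\label{sec:mixing}

\noindent\textbf{Conventions for this section.} We fix a partition of $E$ into \textbf{blocks} $E_1,\dots,E_q$ and a positive integer $\gamma$ such that
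\begin{equation}\label{eq:gamma}
\|g\|_1\le\gamma\,\|g|_{E_i}\|_1\qquad\text{whenever $g\in\Gr(A)$ and $g|_{E_i}\ne0$.}
\end{equation}
Any positive integer bounding $\|g\|_1$ on $\Gr(A)$ satisfies \eqref{eq:gamma}, whatever the partition. For $S\subseteq[q]$, we write $x_S$ for the restriction of $x$ to the blocks in $S$, and $\nu_S$ for the law of $x_S$ under a measure $\nu$. We abbreviate $x_{\{i\}}$ and $\nu_{\{i\}}$ to $x_i$ and $\nu_i$. Relative entropy is denoted by $\KL\nu\mu=\Ex_\nu\log(\nu/\mu)$.

\medskip

We first turn Corollary \ref{cor:pin} into an entropy inequality, by the method of \cite{CMS,CS}. We use the variational formula
\begin{equation}\label{eq:var}
\log\Ex_\mu e^f=\max_\nu\big(\Ex_\nu f-\KL\nu\mu\big),
\end{equation}
in which the maximum is attained at the measure proportional to $e^f\mu$.

\begin{proposition}\label{prop:entropy}
Let $\mu=\mu_b^w$. Every probability measure $\nu$ on the support of $\mu$ satisfies
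\[
\sum_{i=1}^q\KL{\nu_i}{\mu_i}\le\gamma\,\KL\nu\mu.
\]
\end{proposition}

\begin{proof}
Fix a real number $c>\gamma$, and put $\Phi(\nu)=\sum_i\KL{\nu_i}{\mu_i}-c\,\KL\nu\mu$. It suffices to prove that $\Phi(\nu)\le0$. By continuity we may assume that $\nu$ has the same support as $\mu$.

Consider tuples $h=(h_1,\dots,h_q)$, where $h_i$ is a real function on the support of $\mu_i$. Let $\Lip(h)$ be the largest Lipschitz constant of an $h_i$ with respect to the $\ell_1$-distance. Put $H(x)=\sum_ih_i(x_i)$ and
\[
\Psi(h)=c\log\Ex_\mu e^{H/c}-\sum_i\log\Ex_{\mu_i}e^{h_i}.
\]
Adding constants to the $h_i$ does not change $\Psi(h)$, and $\Psi(0)=0$. For $h_i=\log(\nu_i/\mu_i)$ we have $\Ex_{\mu_i}e^{h_i}=1$, so \eqref{eq:var} gives
\begin{equation}\label{eq:PhiPsi}
\Phi(\nu)=\Ex_\nu H-c\,\KL\nu\mu\le\Psi\big((\log(\nu_i/\mu_i))_i\big).
\end{equation}
It therefore suffices to prove that $\Psi(h)\le0$ for every $h$.

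Define a new tuple $Th$ by
\[
(Th)_i(s)=\log\Ex_\mu\big[e^{H/c}\mid x_i=s\big].
\]
Let $\rho$ be the probability measure proportional to $e^{H/c}\mu$. Then $(Th)_i$ differs from $\log(\rho_i/\mu_i)$ by a constant. Using \eqref{eq:var} for $\mu$, then \eqref{eq:var} for each $\mu_i$, and then \eqref{eq:PhiPsi} for $\rho$, we get
\begin{equation}\label{eq:monotone}
\Psi(h)=\sum_i\big(\Ex_{\rho_i}h_i-\log\Ex_{\mu_i}e^{h_i}\big)-c\,\KL\rho\mu\le\Phi(\rho)\le\Psi(Th).
\end{equation}

Next we show that $T$ contracts. Let $s,s'$ lie in the support of $\mu_i$, and let $(X,Y)$ be the coupling of Corollary \ref{cor:pin} for the block $E_i$. Write $Y-X=\sum_lg^l$ as in that corollary. By \eqref{eq:gamma} and conformality,
\[
\|Y-X\|_1=\sum_l\|g^l\|_1\le\gamma\sum_l\|g^l|_{E_i}\|_1=\gamma\,\|s'-s\|_1.
\]
Hence $|H(Y)-H(X)|\le\gamma\Lip(h)\|s'-s\|_1$ always. Since $(Th)_i(s)=\log\Ex\, e^{H(X)/c}$ and $(Th)_i(s')=\log\Ex\, e^{H(Y)/c}$, we obtain $\Lip(Th)\le(\gamma/c)\Lip(h)$.

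Thus $\Lip(T^th)\to0$ as $t\to\infty$. The supports are finite, so $\Psi(T^th)\to0$. Now \eqref{eq:monotone} gives $\Psi(h)\le0$.
\end{proof}

\begin{definition}
One step of the \textbf{$k$-block heat-bath dynamics} $P_k$ chooses a $k$-element subset $S\subseteq[q]$ uniformly at random. It then resamples $x_S$ from $\mu$, conditionally on $x_{[q]\setminus S}$.
\end{definition}

\begin{theorem}\label{thm:mixing}
Let $\mu=\mu_b^w$, let $\gamma\le k\le q$, and put $p=\binom k\gamma/\binom q\gamma$. Every probability measure $\nu$ on the support of $\mu$ satisfies
\[
\KL{\nu P_k}\mu\le(1-p)\,\KL\nu\mu.
\]
Consequently, if $\mu$ is not a point mass, then from any starting point the chain is within total variation distance $\varepsilon$ of $\mu$ after any number
\[
t\ge\frac1p\,\log\frac{\log(1/\mu_{\min})}{2\varepsilon^2}
\]
of steps.
\end{theorem}

\begin{proof}
For $S\subseteq[q]$, with complement $S^c$, put $R(S)=\KL\nu\mu-\KL{\nu_{S^c}}{\mu_{S^c}}$. By the chain rule, $R(S)$ is the $\nu$-average of the relative entropy of $\nu(\,\cdot\mid x_{S^c})$ with respect to $\mu(\,\cdot\mid x_{S^c})$. For $i\in S$, the difference $R(S)-R(S\setminus\{i\})$ is the corresponding average for the $i$th marginals of these conditional measures.

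Each measure $\mu(\,\cdot\mid x_{S^c})$ is again of the form \eqref{eq:mu}, since a point mass is an allowed choice of $w_e$. Applying Proposition \ref{prop:entropy} to these measures and averaging gives
\[
\sum_{i\in S}\big(R(S)-R(S\setminus\{i\})\big)\le\gamma\,R(S).
\]
Let $r_j$ be the average of $R(S)$ over the $j$-element sets $S$. The last inequality gives $r_{j-1}\ge(1-\gamma/j)\,r_j$. Since $r_q=\KL\nu\mu$, we obtain
\[
r_k\ge\prod_{j=k+1}^q\frac{j-\gamma}j\cdot\KL\nu\mu=p\,\KL\nu\mu.
\]
Resampling $x_S$ turns $\nu$ into a measure whose relative entropy with respect to $\mu$ is $\KL{\nu_{S^c}}{\mu_{S^c}}$. By convexity of relative entropy, $\KL{\nu P_k}\mu\le\KL\nu\mu-r_k$, which proves the first claim.

A point mass has relative entropy at most $\log(1/\mu_{\min})$. By Pinsker's inequality, the squared total variation distance after $t$ steps is at most $\frac12e^{-pt}\log(1/\mu_{\min})$. This proves the second claim.
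\end{proof}

\begin{example}
The factor $1/p$ cannot be improved. Let $G$ be a directed cycle of length $\gamma\ge2$ with $q-\gamma$ pendant edges attached, and let the blocks be the single edges. There are exactly two circulations with values in $\{0,1\}$. The chain can pass between them only when $S$ contains the whole cycle, which has probability $p$. Its distance from the uniform measure after $t$ steps is $(1-p)^t/2$.
\end{example}

\begin{example}
Consider contingency tables with $m$ rows and $q\ge m$ columns, and let the blocks be the columns. A cycle of $K_{m,q}$ has at most $2m$ edges, and it meets each column in zero or two entries. So \eqref{eq:gamma} holds with $\gamma=m$. Resampling $m$ random columns therefore mixes in $O\big(\binom qm\log(q m\log(T+1))\big)$ steps for the uniform measure on tables with total $T\ge 2$, with arbitrary margins and cell bounds. Theorem \ref{thm:mixing} applies equally to the hypergeometric weight $\prod1/x_{ij}!$ used in exact tests.
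\end{example}

To make Theorem \ref{thm:mixing} algorithmic we need two known results. First, the integer points of a rational polytope of fixed dimension can be counted in polynomial time \cite{Bar94}. Second, given $A$, $\Gr(A)$, $b$ and a box $B$, one can find a point of $B_b$, or decide that there is none, in time polynomial in the binary length of these data \cite[Chapter 3]{Onn}.

\begin{corollary}\label{cor:algorithm}
Fix a positive integer $\gamma$. Consider inputs consisting of an integer matrix $A$ with $\|g\|_1\le\gamma$ for all $g\in\Gr(A)$, a vector $b$ and a box $B$, all written in binary.
\begin{enumerate}
\item If $B_b\neq\emptyset$, one can sample from the uniform measure on $B_b$, within total variation distance $\varepsilon$, in time polynomial in the input length and $\log(1/\varepsilon)$.
\item There is a fully polynomial randomized approximation scheme for $|B_b|$.
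\end{enumerate}
\end{corollary}

\begin{proof}
We compute $\Gr(A)$ by inspecting the at most $(2|E|+1)^\gamma$ integer vectors of $\ell_1$-norm at most $\gamma$. We can then decide whether $B_b$ is empty, and find a point of it if not.

(1) In fixed dimension, a uniformly random integer point of a polytope can be drawn in polynomial time, up to an exponentially small error. Indeed, we may repeatedly bisect the range of a coordinate and choose a half with probability proportional to its count. This settles the case $|E|\le\gamma$. Otherwise we run $P_\gamma$ with singleton blocks. Each step is a sampling problem in dimension $\gamma$. Since $1/p\le|E|^\gamma$ and $\log(1/\mu_{\min})\le\log|B|$, Theorem \ref{thm:mixing} bounds the number of steps by a polynomial.

(2) This is the usual self-reduction \cite{JVV}. Bisect a nontrivial side of the current box. Using (1), choose a half which, with high probability, contains at least a third of the points of the current fiber. After $L\le|E|+\log_2|B|$ rounds the box is a single point of the fiber. Then $1/|B_b|$ is a product of $L$ ratios, each at least $1/3$. By (1) and Hoeffding's inequality, each ratio can be estimated within relative error $\varepsilon/(4L)$ from polynomially many samples.
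\end{proof}

By Example \ref{ex:graver}, Corollary \ref{cor:algorithm} applies to every $q$-fold system with fixed $A_1$ and $A_2$, with $q$ part of the input. In particular it applies to $r\times s\times q$ tables with prescribed line sums and cell bounds, for fixed $r$ and $s$. Counting such tables exactly is $\#\mathrm P$-hard already for $r=s=2$ \cite{DO}.

\section{Projections of integer point transforms are negatively associated}\label{sec:neg}

Let $\varphi\colon\Z^E\to\Z^n$ be a linear map. The projected integer point transform is the Laurent polynomial
\[
\sigma^\varphi_{b,w}(z)=\sum_{Ax=b}w(x)\,z^{\varphi(x)}=\sum_\alpha c_\alpha z^\alpha.
\]
A random vector $V=(V_1,\dots,V_n)$ is \textbf{negatively associated} if $\Cov(f(V),f'(V))\le0$ whenever $f$ and $f'$ are weakly increasing functions depending on disjoint sets of coordinates.

\begin{definition}
The pair $(A,\varphi)$ is of \textbf{root type} if $\varphi(g)$ is zero or a root for every $g\in\Gr(A)$.
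\end{definition}

For a pair of root type, \eqref{eq:conformal} shows that $\sum_i\varphi(x)_i$ is constant on each fiber of $A$.

\begin{theorem}\label{thm:root}
Let $(A,\varphi)$ be of root type, let $w$ be a log-concave weight, and suppose that $Z_b^w>0$.
\begin{enumerate}
\item The support of $\sigma^\varphi_{b,w}$ is M-convex.
\item If $X\sim\mu_b^w$, then $\varphi(X)$ is negatively associated. It remains so after conditioning on any box in $\Z^n$ of positive probability.
\item For all $\alpha\in\Z^n$ and all $i,j,k\in[n]$, not necessarily distinct,
\begin{equation}\label{eq:rhombus}
c_{\alpha+e_i+e_j}\,c_{\alpha+2e_k}\le c_{\alpha+e_i+e_k}\,c_{\alpha+e_j+e_k}.
\end{equation}
\end{enumerate}
Conversely, if $(A,\varphi)$ is not of root type, then \textup{(1)} fails for some $b$ and the indicator function $w$ of some box in $\Z_{\ge0}^E$.
\end{theorem}

We prove Theorem \ref{thm:root} after two lemmas. The first reduces it to coordinate projections.

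\begin{lemma}\label{lem:attach}
Let $(A,\varphi)$ be of root type, let $J$ be a finite set, and let $\pi\colon J\to[n]$ be any map. Let $\widetilde A$ be the matrix of the system
\[
Ax=b,\qquad\varphi(x)_i-\sum_{j\in\pi^{-1}(i)}y_j=0\quad(i\in[n])
\]
in the variables $(x,y)\in\Z^E\times\Z^J$. Then $\widetilde A$, together with the projection $(x,y)\mapsto y$, is of root type.
\end{lemma}

\begin{proof}
Let $(d,\eta)\in\Gr(\widetilde A)$, and write $d=\sum_lg^l$ as in \eqref{eq:conformal}. We form a directed multigraph on $[n]\sqcup J$ whose arcs are labeled by vectors.
\begin{itemize}
\item If $\varphi(g^l)=e_i-e_{i'}$ is a root, draw an arc $i'\to i$ labeled $(g^l,0)$. If $\varphi(g^l)=0$, draw a loop with this label at any vertex of $[n]$.
\item If $\eta_j>0$, draw $\eta_j$ arcs $\pi(j)\to j$ labeled $(0,e_j)$. If $\eta_j<0$, draw $|\eta_j|$ arcs $j\to\pi(j)$ labeled $(0,-e_j)$.
\end{itemize}
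The labels are nonzero and sum conformally to $(d,\eta)$. Each vertex of $[n]$ has equal indegree and outdegree, and each vertex of $J$ is a source or a sink. So the graph contains either a directed cycle within $[n]$ or a directed path between two distinct vertices of $J$. The labels along it sum to a nonzero kernel vector $(d',\eta')\sqsubseteq(d,\eta)$ of $\widetilde A$, and $\eta'$ is zero or a root. By minimality, $(d',\eta')=(d,\eta)$.
\end{proof}

The second lemma combines Corollary \ref{cor:pin} with the induction of \cite{FM}.

\begin{lemma}\label{lem:NA}
Let $(A,\varphi)$ be of root type, where $\varphi$ is a coordinate projection. If $X\sim\mu_b^w$, then $V=\varphi(X)$ is negatively associated.
\end{lemma}

\begin{proof}
Let $s<s'$ be possible values of $V_i$. Couple the two conditional measures by Corollary \ref{cor:pin}. Each summand $g$ has $\varphi(g)_i>0$, so $\varphi(g)=e_i-e_j$ for some $j$. Thus all coordinates of $V$ other than $V_i$ weakly decrease when $V_i$ passes from $s$ to $s'$. If $f$ is increasing and does not depend on $V_i$, it follows that $\Ex[f\mid V_i=s]$ is weakly decreasing in $s$. Hence
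\begin{equation}\label{eq:regression}
\Cov\big(f,u(V_i)\big)\le0\qquad\text{for every weakly increasing function }u.
\end{equation}

Let $f$ and $f'$ be increasing functions of the coordinates in $I$ and in $[n]\setminus I$, respectively. We prove that $\Cov(f,f')\le0$ by induction on the size of the support of $\mu_b^w$. If every $V_i$ with $i\in I$ is constant, there is nothing to prove. Otherwise, since $\sum_iV_i$ is constant, \eqref{eq:regression} gives
\[
\sum_{i\in I}\Cov(f,V_i)=-\sum_{j\notin I}\Cov(f,V_j)\ge0.
\]
So some nonconstant $V_i$ with $i\in I$ has $\Cov(f,V_i)\ge0$. Up to an additive constant, $V_i$ is the sum of the nonconstant indicators $\mathbf 1\{V_i\ge t\}$. One of these indicators, say $\xi$, therefore satisfies $\Cov(f,\xi)\ge0$. By \eqref{eq:regression}, $\Cov(f',\xi)\le0$. Now
\[
\Cov(f,f')=\Ex\,\Cov(f,f'\mid\xi)+\Cov\big(\Ex[f\mid\xi],\,\Ex[f'\mid\xi]\big).
\]
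Conditioning on $\xi$ restricts one of the functions $w_e$ to a subinterval and shrinks the support. So the first term is nonpositive by induction. The second is nonpositive because $\Ex[f\mid\xi]$ is weakly increasing in $\xi$, while $\Ex[f'\mid\xi]$ is weakly decreasing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:root}]
For (1) and (2) we use Lemma \ref{lem:attach} with $J=[n]$ and $\pi$ the identity, so that $y=\varphi(x)$.

(1) Let $x,x'$ lie in the support of $\mu_b^w$, with images $\alpha,\beta$, and suppose that $\alpha_i>\beta_i$. Write $(x-x',\alpha-\beta)$ as a conformal sum of elements of $\Gr(\widetilde A)$. Some summand $(g,\eta)$ has $\eta_i>0$. Then $\eta=e_i-e_j$, and $\alpha_j<\beta_j$ by conformality. By \eqref{eq:between}, the points $x-g$ and $x'+g$ lie in the support of $\mu_b^w$. Their images are $\alpha-e_i+e_j$ and $\beta+e_i-e_j$.

(2) Give the variables $y$ the indicator weight of the box on which we condition, or of a box containing all values of $\varphi(X)$. Then apply Lemma \ref{lem:NA}.

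(3) If $k\in\{i,j\}$, the two sides of \eqref{eq:rhombus} are equal. So assume that $k\notin\{i,j\}$ and that the left side is positive. Apply Lemma \ref{lem:attach} with variables $y_1,\dots,y_n,y',y''$, where $y_l$ is attached to $l$, $y'$ to $i$ and $y''$ to $j$. Impose the bounds
\[
y_l=\alpha_l\quad(l\ne k),\qquad\alpha_k\le y_k\le\alpha_k+2,\qquad 0\le y',y''\le1.
\]
The coordinate sum of $\varphi(x)$ is $\sum_l\alpha_l+2$ throughout the fiber. So the values $(0,0)$, $(1,0)$, $(0,1)$ and $(1,1)$ of $(y',y'')$ have total weights $c_{\alpha+2e_k}$, $c_{\alpha+e_i+e_k}$, $c_{\alpha+e_j+e_k}$ and $c_{\alpha+e_i+e_j}$, respectively. Lemma \ref{lem:NA} gives $\Cov(y',y'')\le0$, which is \eqref{eq:rhombus}.

For the converse, let $g\in\Gr(A)$ be such that $\varphi(g)$ is neither zero nor a root. Write $g=g^+-g^-$ with $g^+,g^-\ge0$ of disjoint supports. Take $B=\{x\colon0\le x\le g^++g^-\}$ and $b=Ag^-$. Any $x\in B_b$ satisfies $x-g^-\sqsubseteq g$, so $B_b=\{g^-,g^+\}$. A two-element set is M-convex only if its elements differ by a root. Hence $\varphi(B_b)$ is not M-convex.
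\end{proof}

\begin{corollary}\label{cor:three}
Let $\varphi\colon\Z^E\to\Z^n$ be given by a matrix with nonnegative entries. Suppose that $N(\sigma^\varphi_{b,w})$ is Lorentzian for every $b$ and the indicator function $w$ of every box in $\Z^E_{\ge0}$ with $Z_b^w>0$. Then $(A,\varphi)$ is of root type, so all conclusions of Theorem \ref{thm:root} hold. If $n\le3$, the converse is true as well.
\end{corollary}

\begin{proof}
The first claim follows from Lemma \ref{lem:criterion} and the converse part of Theorem \ref{thm:root}. For the second, we may take $n=3$ by appending zero coordinates to $\varphi$. The polynomial $\sigma^\varphi_{b,w}$ is homogeneous with M-convex support. Fix $\alpha$ and put $H_{ij}=c_{\alpha+e_i+e_j}$. We must show that $H$ has at most one positive eigenvalue.

If $H$ has zero diagonal, then its trace is zero and $\det H=2H_{12}H_{13}H_{23}\ge0$. This rules out two positive eigenvalues.

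Otherwise we may assume that $H_{33}>0$. By taking the Schur complement, it suffices to show that the $2\times2$ matrix with entries $S_{ij}=H_{i3}H_{j3}-H_{ij}H_{33}$ is positive semidefinite. These entries are nonnegative by \eqref{eq:rhombus}. If $H_{13}H_{23}=0$, this forces $S_{12}=0$, and we are done. If not, then for $\{i,j\}=\{1,2\}$ a second use of \eqref{eq:rhombus} gives
\[
H_{j3}S_{ii}-H_{i3}S_{12}=H_{33}\,(H_{ij}H_{i3}-H_{ii}H_{j3})\ge0.
\]
Multiplying the two inequalities $H_{j3}S_{ii}\ge H_{i3}S_{12}$ yields $S_{11}S_{22}\ge S_{12}^2$.
\end{proof}

\begin{example}\label{ex:flows}
A cycle uses either zero or two of the edges at a given vertex. Hence $M_G$, together with the projection onto the edges entering a sink, is of root type. The pair remains of root type if parallel edges into the sink are summed. These are the two projections studied in \cite{MS}, and Theorem \ref{thm:root} shows that both are negatively associated, with arbitrary capacities and netflows. In the same way, the entries in one row of a uniformly random contingency table are negatively associated, for any margins and cell bounds.

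If we prescribe only the row sums, all equal to one, and project to the column sums, we obtain the model of independent balls thrown into urns. Conditional negative association for this model is due to Kahn and Neiman \cite{KN} for identically distributed balls, and to Chan \cite{Chan} in general.
\end{example}

\section{On projections of polytopes in general}\label{sec:general}

At the end of \cite{MS} it is asked which Lorentzian polynomials arise from projections of polytopes. Inequality \eqref{eq:rhombus} gives an obstruction.

\begin{example}
Let $\sigma=2z_1z_2+z_1z_3+z_2z_3+z_3^2$. Its support is M-convex. The matrix $S$ in the proof of Corollary \ref{cor:three} is $\left(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right)$, so $N(\sigma)$ is Lorentzian. However, $\sigma$ violates \eqref{eq:rhombus} for $\alpha=0$ and $(i,j,k)=(1,2,3)$. Thus $\sigma$ is not a limit of scalar multiples of transforms of root type. In particular, it does not come from the projections of flow polytopes in Example \ref{ex:flows}.
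\end{example}

Our method compares two fibers at a time. This is not enough to control the matrices of Lemma \ref{lem:criterion} in more than three variables, and we leave the following question open.

\begin{question}
\textit{Is the converse in Corollary \ref{cor:three} true for every $n$?}
\end{question}

For the same reason, our method does not settle Barvinok's question \cite{Bar07} on the log-concavity of contingency table counts under arbitrary convex combinations of the margins.

Finally, a heat-bath chain that is connected on every fiber must resample at least as many coordinates as the largest support of an element of $\Gr(A)$. When $\Gr(A)\subseteq\{0,\pm1\}^E$, Theorem \ref{thm:mixing} applies at exactly this threshold. We end by asking whether this is always so: \textit{does Theorem \ref{thm:mixing} hold with $\gamma$ replaced by the largest number of blocks met by an element of the Graver basis?}

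\end{document}
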